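\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\arsinh}{arsinh}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}

\title{The least primitive root and Grosswald's conjecture for $p\geq 10^{40}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the least primitive root modulo a prime $p$ satisfies Grosswald's inequality $g(p)<\sqrt p-2$ whenever $p\geq 10^{40}$. The previous unconditional threshold was $1.77\cdot 10^{54}$. We also sharpen the bound $g(p)<2r\,2^{r\omega(p-1)}p^{\frac14+\frac1{4r}}$ of McGown and Trudgian, for every $r\geq2$, by a factor that is exponential in $\omega(p-1)$. The gain comes from applying Burgess's method to all the characters of a sieve at once.
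\end{abstract}

\section{Introduction}\label{intro}

For an odd prime $p$, write $g(p)$ for the smallest positive primitive root modulo $p$, and $\omega$ for the number of distinct primes dividing $p-1$. Burgess \cite{Burgess62} showed that $g(p)\ll p^{1/4+\varepsilon}$. Explicit results of this kind start from the function
\begin{equation}\label{full}
\sum_{d\mid p-1}\frac{\mu(d)}{\phi(d)}\sum_{\ord(\chi)=d}\chi(n),
\end{equation}
which vanishes unless $n$ is a primitive root. McGown and Trudgian \cite{MT} used it to prove that
\begin{equation}\label{old}
g(p)<2r\,2^{r\omega}p^{\frac14+\frac1{4r}}\qquad(p\geq10^{56},\ r\geq2).
\end{equation}
We improve both the bound and its range.

\begin{theorem}\label{T:1}
If $p\geq 10^{40}$ and $r\geq 2$ is an integer, then
\[
g(p)<2r\,2^{r\omega}\left(\frac{p-1}{4^{\omega}\phi(p-1)}\right)^{\frac{\lfloor r/2\rfloor}{2r}}p^{\frac14+\frac1{4r}}.
\]
\end{theorem}

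For even $r$ this replaces $2^{r\omega}$ by $2^{(r-1/2)\omega}$, up to a factor $O((\log\log p)^{1/4})$.

In \cite{MT}, the moments of a short character sum are estimated for one character at a time. We take a weighted mean square of these sums over all the characters involved, and remove its diagonal. What remains has small variance, because different characters are nearly uncorrelated. This lets us use shorter sums, which lowers the cost of the Weil bound.

Our main application is to the conjecture of Grosswald \cite{Grosswald} that $g(p)<\sqrt p-2$ for $p>409$. The computations of McGown and Sorenson \cite{MS} confirm it up to $10^{16}$. For large primes it was proved beyond about $10^{71}$ by Cohen, Oliveira e Silva and Trudgian \cite{COT}, beyond $10^{56}$ in \cite{MT}, and recently beyond $1.77\cdot10^{54}$ by Bagger \cite{Bagger}.

\begin{cor}\label{C:G}
Every prime $p\geq10^{40}$ satisfies $g(p)<0.999\sqrt p<\sqrt p-2$.
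\end{cor}

The proof involves no search over primes, and its numerical steps can be checked on a calculator. It does not settle the conjecture in the range $10^{16}<p<10^{40}$.

The method works with any substitute for (\ref{full}). Call a real-valued function $\lambda=\sum_\chi c_\chi\chi$ on $\F_p^*$ a \emph{sieve} if the principal character has coefficient $c_{\chi_0}=1$, if $\lambda$ vanishes on the squares, and if $\lambda(n)\leq0$ whenever $n$ is not a primitive root. Put
\[
F=\sum_\chi|c_\chi|,\qquad V=\sum_\chi|c_\chi|^2 .
\]
Vanishing on the squares means that $c_{\chi\chi_2}=-c_\chi$, where $\chi_2$ is the Legendre symbol. Hence $F\geq2$ and $2\leq V\leq F^2/2$.

\begin{theorem}\label{T:2}
If $p\geq10^{40}$ and $r\geq2$ is an integer, then for every sieve
\[
g(p)<2r\,F^r\left(\frac V{F^2}\right)^{\frac{\lfloor r/2\rfloor}{2r}}p^{\frac14+\frac1{4r}}.
\]
\end{theorem}

The sieve (\ref{full}) has $F=2^\omega$ and $V=(p-1)/\phi(p-1)$, so Theorem~\ref{T:1} is a special case. Theorem~2 of \cite{MT} is the same inequality for the sieve of \cite{COT}, without the power of $V/F^2$.

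Zero-free regions give bounds of another kind. A preprint of OpenAI \cite{OAI} states that no Dirichlet $L$-function vanishes in $\Re s>7/8$. By Shoup's argument \cite{Shoup} this bounds $g(p)$ by a power of $\log p$, which beats Theorem~\ref{T:2} for very large $p$. We give the explicit form $g(p)<(F\log p)^8$ in Theorem~\ref{T:4}; it is too weak to give Corollary~\ref{C:G}. On the Generalized Riemann Hypothesis, McGown, Trevi\~no and Trudgian \cite{MTT} proved Grosswald's conjecture in full. A proof of that hypothesis is reported to have been announced \cite{Alpoge}. We have not seen it; if it is confirmed, then \cite{MTT} will supersede Corollary~\ref{C:G}. Apart from Theorem~\ref{T:4}, nothing below uses information about zeros.

All characters are modulo $p$ and vanish at $0$, and $x_+=\max(x,0)$. Section~\ref{prep} contains the auxiliary estimates. The main result, Theorem~\ref{T:3}, is proved in \S\ref{main}, and the statements above are deduced in \S\ref{cons}. Section~\ref{zeros} treats the zero-free half-plane.

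\section{Preparations}\label{prep}

Fix a sieve and a positive integer $h$. Put $\eta=\sqrt V/F$, so that $1/F\leq\eta\leq1$, and
\[
w_\chi=\frac{|c_\chi|}F,\qquad \kappa(a,b)=\sum_{\chi\neq\chi_0}w_\chi\,\chi(a)\overline\chi(b).
\]
Since $\lambda$ is real, $w_{\overline\chi}=w_\chi$. Thus $\kappa$ is real and symmetric, and $|\kappa|\leq1$. As a function of $a/b\in\F_p^*$, it has mean zero and mean square at most $\eta^2$.

For real $z$, let $I(z)$ be the set of the $h$ integers in $(z-h/2,z+h/2]$. Define
\[
S_\chi(z)=\frac1h\sum_{n\in I(z)}\chi(n),\qquad
\nu(z)=\sum_{\chi\neq\chi_0}w_\chi|S_\chi(z)|^2,\qquad
U(z)=\frac1{h^2}\sum_{\substack{a,b\in I(z)\\a\neq b}}\kappa(a,b).
\]
These functions have period $p$. Expanding the square gives
\begin{equation}\label{diag}
U(z)+1/h\geq\nu(z)\geq0.
\end{equation}
For a function $f$ of period $p$ we write
\[
\widetilde f(z)=\frac1{8h}\int_{-4h}^{4h}f(z+u)\,du.
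\]
We show first that $U$ is small on average, and then that $\nu$ is often large if $g(p)$ is large. Finally we construct a good sieve.

\subsection{A joint moment estimate}

We use the Weil bound in the following form \cite[Theorem 11.23]{IK}. If $f_1,\dots,f_k$ are linear polynomials over $\F_p$ with distinct roots, and $\psi_1,\dots,\psi_k$ are characters, not all principal, then $|\sum_{y\in\F_p}\prod_j\psi_j(f_j(y))|\leq(k-1)\sqrt p$.

\begin{lemma}\label{L:weil}
Let $\xi_a$ $(a\in\F_p)$ be independent random variables, uniform on $\F_p^*$. If $a_i,b_i\in\F_p$ and $a_i\neq b_i$ for $1\leq i\leq r$, then
\[
\sum_{x\in\F_p}\prod_{i=1}^r\kappa(x+a_i,x+b_i)\leq p\,\E\prod_{i=1}^r\kappa(\xi_{a_i},\xi_{b_i})+(2r-2)\sqrt p+1.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of all the $a_i$ and $b_i$. Expanding each $\kappa$ writes the left side as a combination of sums $\sum_x\prod_{a\in\mathcal A}\psi_a(x+a)$ in which $\prod_a\psi_a=\chi_0$. The weights are non-negative and total at most $1$.

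The terms in which every $\psi_a$ is principal are at most $p$, and their total weight is the stated expectation. In any other term at least two of the $\psi_a$ are non-principal. Fix $a_0\in\mathcal A$ and substitute $x+a_0=1/y$. The sum becomes
\[
\sum_{y\neq0}\prod_{a\neq a_0}\psi_a\bigl(1+(a-a_0)y\bigr),
\]
which has modulus at most $(|\mathcal A|-2)\sqrt p+1$.
\end{proof}

Since $\kappa$ has mean zero, the expectation vanishes if some element occurs only once among the $a_i$ and $b_i$.

\begin{prop}\label{P:mom}
Suppose that $10h<p$. Then
\begin{equation}\label{second}
\int_0^p\widetilde U(z)^2\,dz\leq\frac{\eta^2p}{6h^2}+2\sqrt p+1.
\end{equation}
If also $r\geq2$ is an integer with $\eta h\geq32r$, then
\begin{equation}\label{rth}
\int_0^pU(z)^r\,dz\leq p\left(\frac{r\eta}h\right)^r+(2r-2)\sqrt p+1.
\end{equation}
\end{prop}

\begin{proof}
For $r=2$ the expectation in Lemma~\ref{L:weil} is at most $\eta^2$ if $\{a_1,b_1\}=\{a_2,b_2\}$, and is zero otherwise. So for $|u|\leq8h$ and $k=|I(z)\cap I(z+u)|$ we have
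\[
\sum_{x=0}^{p-1}U(x+z)U(x+z+u)\leq\frac{2k(k-1)\eta^2p}{h^4}+2\sqrt p+1.
\]
As $z$ runs over $[0,1)$, the integer $k$ has mean $(h-|u|)_+$ and takes at most two values, which are adjacent. Its variance is therefore at most its mean, so the mean of $k(k-1)$ is at most $(h-|u|)_+^2$. The left side of (\ref{second}) is the average of $\int_0^pU(z)U(z+u)\,dz$ against a probability density on $|u|\leq8h$ that is bounded by $1/(8h)$. Since $\int(h-|u|)_+^2\,du=2h^3/3$, we obtain (\ref{second}).

For (\ref{rth}), it suffices by Lemma~\ref{L:weil} to show that the expectations, summed over all $a_i\neq b_i$ in $I(z)$, total at most $(r\eta h)^r$. Regard the pairs $\{a_i,b_i\}$ as the edges of a multigraph with $v$ vertices. We may assume that every degree is at least $2$. Then each component has at least as many edges as vertices, and $v\leq r$.

Choose a spanning tree in each component, and then one further edge in each component. This gives two forests, with no common edge and with $v$ edges in all. Along a forest the ratios $\xi_a/\xi_b$ are independent and uniform. We bound the factors from the other edges by $1$ and apply the Cauchy--Schwarz inequality to the two forests. This shows that the expectation is at most $\eta^v$.

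Write $v=r-j$. The number of $2r$-tuples from $I(z)$ with $v$ distinct entries, each occurring at least twice, is at most
\[
h^v\frac{(2r)!}{v!}\,[t^{2r}](e^t-1-t)^v\leq h^v\frac{(2r)!}{2^vv!}\frac{v^{2j}}{(2j)!}\leq h^v\frac{(2r)!}{2^rr!}\frac{(2r^3)^j}{(2j)!}.
\]
Here we used that the coefficients of $e^t-1-t$ are at most those of $t^2e^t/2$. Now multiply by $\eta^v$ and sum over $j$. Stirling's formula gives $(2r)!/(2^rr!)<\sqrt2(2r/e)^r$, so the total is at most
\[
(r\eta h)^r\sqrt2\,(2/e)^r\cosh\sqrt{2r^3/(\eta h)}\leq(r\eta h)^r\sqrt2\,(2/e)^r\cosh(r/4).
\]
The factor $\sqrt2(2/e)^r\cosh(r/4)$ decreases with $r$ and is less than $0.87$ at $r=2$.
\end{proof}

\subsection{Intervals around Farey points}

\begin{lemma}\label{L:phi}
Let $G$ be continuous and non-increasing on $[0,\infty)$, and zero on $[2,\infty)$. If $X\geq10^5$, then
\[
\left|\frac1X\sum_{q\geq2}\frac{\phi(q)}qG\Bigl(\frac qX\Bigr)-\frac6{\pi^2}\int_0^2G(y)\,dy\right|\leq\frac{G(0)}{6000}.
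\]
\end{lemma}

\begin{proof}
For $Y\geq1$, the sum $\sum_{q\leq Y}\phi(q)/q=\sum_{d\leq Y}\mu(d)d^{-1}\lfloor Y/d\rfloor$ differs from $6Y/\pi^2$ by at most $\sum_{d\leq Y}d^{-1}+Y\sum_{d>Y}d^{-2}\leq\log Y+3$. With $q=1$ omitted, the error is at most $\log 2X+4$ throughout $0\leq Y\leq2X$. Now use partial summation and $(\log2X+4)/X<1/6000$.
\end{proof}

The intervals below are those of Burgess \cite{Burgess57}, as used in \cite{MT}. We extract more from them in two cases: if $p\equiv1\pmod4$ then the primitive roots are closed under negation, and if $p\equiv7\pmod{12}$ then $3$ is a quadratic non-residue.

\begin{prop}\label{P:int}
Suppose that $g(p)\geq H$, that $X=H/h\geq10^5$, and that $4HX\leq p$. Then $F^2\nu\geq1$ on a subset of $[0,p]$ of measure at least $0.6HX$. Moreover, in each of the cases
\[
\begin{array}{cl|c|c}
&&\alpha&\beta\\\hline
\textup{(i)}&\text{any }p&0.27&0.61\\
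\textup{(ii)}&p\equiv1\pmod4&0.42&1.22\\
\textup{(iii)}&p\equiv7\pmod{12}&0.39&0.68
\end{array}
\]
there is a step function $f$ of period $p$ such that
\[
0\leq f\leq F^2\nu,\qquad\int_0^p\widetilde f^{\,2}\geq\alpha HX,\qquad\int_0^pf\leq\beta HX.
\]
\end{prop}

\begin{proof}
Consider the intervals $|z-tp/q|<H/q$ with $1\leq t<q\leq2X$ and $(t,q)=1$. They lie in $(0,p)$. They are disjoint, because two centres are at least $p/(qq')$ apart and $H(q+q')\leq p$.

For $L>0$, let $A_L(s)$ be the indicator function of $\frac12<|s|<L-\frac12$. Define $f_L$ and $m$ by
\[
\begin{array}{c|l|l}
&f_L&m(y)\\\hline
\text{(i)}&A_L&2(1-y)_+\\
\text{(ii)}&\text{the indicator function of }|s|<L-\frac12&(2-y)_+\\
\text{(iii)}&A_L+A_{L/3}&2(1-y)_++2(\frac13-y)_+
\end{array}
\]
so that $\int f_L=L\,m(1/L)$. On the interval around $tp/q$ put $f(tp/q+hs)=f_L(s)$ with $L=X/q$. Put $f=0$ on the rest of $[0,p]$.

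We first check that $f\leq F^2\nu$. Let $z=tp/q+hs$. If $A_L(s)=1$, then for one choice of sign all the integers $\pm(qn-tp)$ with $n\in I(z)$ lie in $(0,H)$. None is a primitive root, so $\lambda(\pm qn)\leq0$. In case (ii) it is enough that $|s|<L-\frac12$: then $0<|qn-tp|<H$, and so $\lambda(qn)\leq0$ whatever the sign of $qn-tp$. Averaging over $n\in I(z)$ and separating $\chi_0$, we find
\[
1\leq\sum_{\chi\neq\chi_0}|c_\chi||S_\chi(z)|\leq F\nu(z)^{1/2}.
\]
In case (iii), if $A_{L/3}(s)=1$ then we also have $\lambda(\pm3qn)\leq0$. Since $\chi_2(3)=-1$, pairing $\chi$ with $\chi\chi_2$ shows that $\sum_\chi|c_\chi||1+\chi(3)|^2=2F$. Averaging $\lambda(\pm qn)+\lambda(\pm3qn)$ therefore gives
\[
2\leq\sum_{\chi\neq\chi_0}|c_\chi||1+\chi(3)||S_\chi(z)|\leq(2F)^{1/2}(F\nu(z))^{1/2}.
\]
Thus $F^2\nu(z)\geq2$ there, as required.

Next,
\[
\int_0^pf=H\sum_{q\geq2}\frac{\phi(q)}q\,m\Bigl(\frac qX\Bigr),
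\]
and $\int_0^2m$ equals $1$, $2$ and $10/9$ in the three cases. As $m(0)\leq8/3$, Lemma~\ref{L:phi} gives the values of $\beta$. In case (i) it also gives $\int_0^pf\geq0.6HX$, which is the first assertion.

It remains to find $\alpha$. Let $k_L$ be the convolution of $f_L$ with the uniform density on $[-4,4]$. It has mass $M=L\,m(1/L)$. Since $f_L$ is even and $\int s^2f_L\leq ML^2/3$, we have $\int s^2k_L\leq M\tau^2$, where $\tau^2=(L^2+16)/3$. The function $(1-s^2/(5\tau^2))_+$ has inner product at least $4M/5$ with $k_L$, and its square has integral $16\sqrt5\,\tau/15$. The Cauchy--Schwarz inequality now gives the classical bound
\[
\int k_L^2\geq\frac{3M^2}{5\sqrt5\,\tau}=\Bigl(\frac35\Bigr)^{3/2}L\,G(1/L),\qquad\text{where}\quad G(y)=\frac{m(y)^2}{\sqrt{1+16y^2}}.
\]
The function $\widetilde f$ is a sum of translates of the non-negative functions $k_{X/q}(z/h)$. Dropping the cross terms in its square,
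\[
\int_0^p\widetilde f^{\,2}\geq\Bigl(\frac35\Bigr)^{3/2}H\sum_{q\geq2}\frac{\phi(q)}q\,G\Bigl(\frac qX\Bigr).
\]
In the three cases, $\int_0^2G$ equals
\begin{align*}
J_1&=\tfrac{31}{32}\arsinh4-\tfrac38\sqrt{17}+\tfrac12>0.983,\\
J_2&=\tfrac{127}{128}\arsinh8-\tfrac3{16}\sqrt{65}+\tfrac14>1.493,\\
J_3&=J_1+\tfrac{197}{288}\log3-\tfrac{25}{72}>1.387.
\end{align*}
Since $G(0)\leq64/9$, Lemma~\ref{L:phi} permits any $\alpha\leq(3/5)^{3/2}(6J_i/\pi^2-0.0012)$. These three numbers exceed $0.277$, $0.421$ and $0.391$.
\end{proof}

\subsection{A sieve}

We modify the sieve of \cite{COT} by letting the fourth prime interact with only the next five. As in Iwaniec's shifted sieve (see \cite{Shoup}), weights designed for the smallest primes serve for any others.

Let $\ell_i$ be the $i$th prime. For $n\geq10$ put
\[
\delta_0=\frac67\Bigl(1-\sum_{i=5}^9\frac1{\ell_i}\Bigr)=0.580486\ldots,\qquad\sigma=\sum_{i=10}^n\frac1{\ell_i},\qquad\delta=\delta_0-\sigma.
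\]

\begin{prop}\label{P:sieve}
Suppose that $\delta>0$ and that $p-1$ has at most $n-2$ prime factors greater than $3$. Then there is a sieve with
\[
F\leq16+\frac{8(n-0.98)}\delta,\qquad V\leq\frac{15}4\left(1+\frac{0.314+\sigma}{\delta^2}\right).
\]
If $3\nmid p-1$, the bound for $F$ may be halved.
\end{prop}

\begin{proof}
Let $p_1=2$, let $p_2=3$ if $3\mid p-1$, and let $p_3<p_4<\cdots$ be the other prime factors of $p-1$. Thus $p_i\geq\ell_i$. For $i\leq n$, let $y_i$ be the average of the characters of order $p_i$, with $y_i=0$ if $p_i$ is undefined. When $p_i$ is defined, $y_i$ equals $1$ on the $p_i$th powers and $-1/(p_i-1)$ elsewhere.

Put $\theta_i=1-1/\ell_i$ and $x_i=1/\ell_i+\theta_iy_i$. Then $0\leq x_i\leq1$. At any element that is not a primitive root some $x_i$ equals $1$, and hence
\[
\lambda=\frac{15}{4\delta}(1-x_1)(1-x_2)(1-x_3)\left[(1-x_4)\Bigl(1-\sum_{i=5}^9x_i\Bigr)-\sum_{i=10}^nx_i\right]
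\]
is at most zero there. It also vanishes on the squares. In terms of the $y_i$,
\[
\lambda=\frac1\delta(1-y_1)(1-y_2)(1-y_3)\left[\delta-\delta_0y_4-\frac67(1-y_4)\sum_{i=5}^9\theta_iy_i-\sum_{i=10}^n\theta_iy_i\right].
\]
A non-zero product of distinct $y_i$ is the average of the $\prod(p_i-1)$ characters of order $\prod p_i$. So $c_{\chi_0}=1$, and
\begin{align*}
F&\leq\frac8\delta\left(\delta+\delta_0+\frac{12}7\sum_{i=5}^9\theta_i+n-9-\sigma\right),\\
V&\leq2\cdot\frac32\cdot\frac54\cdot\frac1{\delta^2}\left(\delta^2+\frac{\delta_0^2}6+\frac67\sum_{i=5}^9\frac{\theta_i}{\ell_i}+\sigma\right).
\end{align*}
Here $\frac{12}7\sum_{i=5}^9\theta_i<8.02$ and $\frac16\delta_0^2+\frac67\sum_{i=5}^9\theta_i/\ell_i<0.314$. If $3\nmid p-1$ then $y_2=0$, and the factor $8$ becomes $4$.
\end{proof}

\section{Main theorem}\label{main}

\begin{theorem}\label{T:3}
Let $p\geq10^{32}$ be prime. Put $C=5$ if $p\equiv11\pmod{12}$, and $C=3$ otherwise. Given a sieve, define $H>0$ by
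\[
H^2=CF^3\sqrt{V+13}\;p^{3/4}.
\]
If $H\leq\sqrt p$, then $g(p)<H$.
\end{theorem}

For $C=3$ the hypothesis on $H$ reads $p\geq81F^{12}(V+13)^2$. The corresponding condition in \cite{Bagger} is $p>4220F^{16}$. In the critical cases below, $F$ is about $800$ while $V$ is at most $40$.

\begin{proof}
Assume that $g(p)\geq H$, and take
\[
h=\lceil h_0\rceil,\qquad h_0=\sqrt{\frac{V+13}{12}}\,\frac{p^{1/4}}F.
\]
From $H\leq\sqrt p$ we get $F\leq p^{1/12}$, so $h_0\geq p^{1/6}>10^5$. From $V+13\leq4F^2$ we get $h_0\leq p^{1/4}$ and $H/h_0\geq3\sqrt2F^2p^{1/8}>16p^{1/8}$. Hence $10h<p$, $X=H/h\geq10^5$ and $4HX\leq p$.

Take $f,\alpha,\beta$ from Proposition~\ref{P:int}, in case (i) if $p\equiv11\pmod{12}$ and in case (ii) or (iii) otherwise. By (\ref{diag}) we have $F^2\widetilde U\geq\widetilde f-F^2/h$. It follows that
\[
F^4\widetilde U^2\geq\widetilde f^{\,2}-\frac{2F^2}h\widetilde f.
\]
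Indeed, we may square where $\widetilde f\geq F^2/h$, and elsewhere the right side is not positive. Integrating and applying (\ref{second}), we get
\[
\frac{H^2}h\left(\alpha-\frac{2\beta F^2}h\right)\leq\frac{F^2Vp}{6h^2}+F^4(2\sqrt p+1).
\]
Since $H^2\leq p$, this yields
\begin{align*}
\alpha H^2&\leq\frac{F^2(V+12\beta)p}{6h}+F^4h(2\sqrt p+1)\\
&\leq\frac{F^3\sqrt{V+13}\;p^{3/4}}{\sqrt3}\left(\frac{V+12\beta}{V+13}+1.001\right).
\end{align*}
By the definition of $H$,
\[
\sqrt3\,\alpha C\leq\frac{V+12\beta}{V+13}+1.001.
\]
In cases (i) and (iii) the left side exceeds $2.02$, while the right side is at most $2.001$. In case (ii) the left side exceeds $2.18$, while the right side is less than $2.12$ because $V\geq2$. Each case is a contradiction.
\end{proof}

\section{Consequences of Theorem~\ref{T:3}}\label{cons}

\begin{proof}[Proof of Corollary~\ref{C:G}]
Corollary~2 of \cite{MT} gives $g(p)<0.999\sqrt p$ for $p\geq10^{56}$, so let $10^{40}\leq p<10^{56}$. Suppose that $p-1$ has exactly $k-2$ prime factors greater than $3$, and put $\Pi_k=\ell_1\cdots\ell_k$. Then $p>\Pi_k/3$, and $p>\Pi_k$ if $3\mid p-1$. We have
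\[
\Pi_{27}>2.398\cdot10^{40},\quad\Pi_{28}>2.56\cdot10^{42},\quad\Pi_{29}>10^{44},\quad\Pi_{35}>10^{57}.
\]
In particular $k\leq34$.

If $3\mid p-1$, then $C=3$, and Proposition~\ref{P:sieve} gives the following bounds.
\[
\begin{array}{c|c|c|c|c|c|c|c}
k&n&\sigma<&\delta>&F<&V<&3F^3\sqrt{V+13}<&p^{1/4}\geq\\\hline
\leq26&26&0.3138&0.2667&767&37&9.6\cdot10^{9}&10^{10}\\
27&27&0.3235&0.2570&826&40&1.231\cdot10^{10}&1.244\cdot10^{10}\\
28&28&0.3329&0.2476&890&44&1.6\cdot10^{10}&4\cdot10^{10}\\
29\text{--}34&34&0.3809&0.1996&1340&70&6.6\cdot10^{10}&10^{11}
\end{array}
\]
In every row $H^2/p<0.99$. If $3\nmid p-1$ we use the same rows. Then $C\leq5$, the bound for $F$ is halved, and the lower bound for $p$ falls by a factor of at most $3$. So the bound for $H^2/p$ is multiplied by at most $\frac53\cdot\frac18\cdot3^{1/4}<1$. In all cases Theorem~\ref{T:3} gives $g(p)<0.995\sqrt p$.
\end{proof}

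\begin{proof}[Proof of Theorem~\ref{T:2}]
Define $P_r>0$ by $P_r^r=\eta^{2\lfloor r/2\rfloor}\sqrt p$. We prove by induction on $r$ that
\[
g(p)<B_r:=2rF^rP_r^{1/2}p^{1/4}.
\]

For $r=2$, let $H$ be as in Theorem~\ref{T:3}. Since $V\geq2$, we have $B_2^2=16F^3\sqrt V\,p^{3/4}\geq H^2$. Also $g(p)<H$, by Theorem~\ref{T:3} if $H\leq\sqrt p$ and by Corollary~\ref{C:G} otherwise.

Let $r\geq3$ and write $P=P_r$. By induction we may assume that $B_r<B_{r-1}$. Raising this to the power $2r-2$ gives
\[
P_{r-1}^{r-1}>\Bigl(\frac r{r-1}\Bigr)^{2r-2}F^{2r-2}P^{r-1}>5F^{2r-2}P^{r-1}.
\]
The left side equals $P^r$ if $r$ is odd, and equals $\eta^{-2}P^r\leq F^2P^r$ if $r$ is even. In both cases
\[
P>5F^4\geq20F^2\geq80,\qquad\text{and so}\qquad\sqrt p\geq P^r>20^rF^{2r}.
\]
Now take $H=B_r$ and $h=\lceil rP\rceil\leq1.005rP$. Then $\eta h\geq40r$ and $10h<p$. Moreover
\[
X=\frac Hh\geq\frac{p^{1/4}}{P^{1/2}}\geq p^{1/6}>10^5,\qquad4HX\leq16rF^{2r}\sqrt p\leq p.
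\]
Let $W=U^r$ if $r$ is even, and $W=U^{r-1}(U+1/h)$ if $r$ is odd. By (\ref{diag}), $W\geq0$ everywhere.

Suppose that $g(p)\geq H$. On the set given by Proposition~\ref{P:int} we have $U\geq F^{-2}-1/h\geq F^{-2}(1-1/(20r))$, and hence $W\geq0.95F^{-2r}$. Therefore
\[
\int_0^pW\geq0.95F^{-2r}\cdot\frac{0.6H^2}h>2.2\,r\sqrt p.
\]
On the other hand, (\ref{rth}) and $p(\eta/P)^r\leq\sqrt p$ give $\int_0^pU^r\leq(2r-1)\sqrt p+1$. For odd $r$, applying (\ref{rth}) with $r-1$ also gives
\[
\frac1h\int_0^pU^{r-1}\leq\frac{p\eta^{r-1}}{rP^r}+\frac{2\sqrt p}P\leq\Bigl(\frac13+\frac1{40}\Bigr)\sqrt p.
\]
So $\int_0^pW<2r\sqrt p$, a contradiction.
\end{proof}

\section{A bound from the zero-free half-plane}\label{zeros}

The hypothesis of our last result is the statement of \cite{OAI}. The proof is the standard argument with the explicit formula, as in \cite{MTT,Shoup}; we only supply constants.

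\begin{theorem}\label{T:4}
Assume that $\zeta(s)$ and the Dirichlet $L$-functions have no zeros in $\Re s>7/8$. Then $g(p)<(F\log p)^8$ for every odd prime $p$ and every sieve. In particular, $g(p)<(2^\omega\log p)^8$.
\end{theorem}

\begin{proof}
Let $x=(F\log p)^8$. We may assume that $x<p$. As $F\geq2$, this forces $\log p>32$, and so $y=xe^{-16}>e^{17}$. Put
\[
T(u)=(8-|u-\log y-8|)_+,\qquad K(z)=\int T(u)e^{zu}\,du=y^z\Bigl(\frac{e^{8z}-1}z\Bigr)^2.
\]
The explicit formula reads
\[
\sum_{n<x}\frac{\Lambda(n)\chi(n)}{n^{7/8}}T(\log n)=1_{\chi=\chi_0}K(1/8)-\sum_\rho K(\rho-7/8),
\]
where $\rho$ runs over all zeros of $L(s,\chi)$, or of $\zeta(s)$ if $\chi=\chi_0$. The trivial zeros contribute less than $1$ in modulus.

Write a non-trivial zero as $\rho=7/8-b+i\gamma$ with $b\geq0$, and put $a=b+1/4$. Then $|K(\rho-7/8)|\leq y^{-b}\min(64,4/\gamma^2)$, so
\[
|K(\rho-7/8)|\leq y^{-b}\Bigl(64a+\frac4a\Bigr)\frac a{a^2+\gamma^2}\leq32\,\Re\frac1{9/8-\rho}.
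\]
If $\chi\neq\chi_0$ has parity $\mathfrak a\in\{0,1\}$, then at $s=9/8$ the Hadamard factorization gives, over the non-trivial zeros,
\[
\sum_\rho\Re\frac1{s-\rho}=\frac12\log\frac p\pi+\frac12\frac{\Gamma'}\Gamma\Bigl(\frac{s+\mathfrak a}2\Bigr)+\Re\frac{L'}L(s,\chi)\leq\frac12\log p+8.
\]
Here the gamma term is negative, and $|L'/L(s,\chi)|\leq-\zeta'/\zeta(s)<1/(s-1)$. For $\zeta$ the corresponding sum is less than $1/s+1/(s-1)<9$. Thus for every $\chi$,
\[
\Bigl|\sum_\rho K(\rho-7/8)\Bigr|\leq16\log p+257<25\log p.
\]
Finally $K(1/8)=64(1-1/e)^2x^{1/8}>25F\log p$. Multiplying the explicit formula by $c_\chi$ and summing over $\chi$ shows that $\lambda(n)>0$ for some $n<x$. This $n$ is a primitive root.
\end{proof}

For $F=1000$, this bound does not fall below $\sqrt p$ until $p>10^{84}$.

\begin{thebibliography}{99}
\bibitem{Alpoge} L. Alp\"oge, untitled note, 20 November 2026, \texttt{https://alpo.ge/remark.pdf}, as cited in arXiv:2612.41354.
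\bibitem{Bagger} G. K. Bagger, \emph{A note on least primitive roots}, arXiv:2608.20431 (2026).
\bibitem{Burgess57} D. A. Burgess, \emph{The distribution of quadratic residues and non-residues}, Mathematika \textbf{4} (1957), 106--112.
\bibitem{Burgess62} D. A. Burgess, \emph{On character sums and primitive roots}, Proc. London Math. Soc. (3) \textbf{12} (1962), 179--192.
\bibitem{COT} S. D. Cohen, T. Oliveira e Silva and T. Trudgian, \emph{On Grosswald's conjecture on primitive roots}, Acta Arith. \textbf{172} (2016), 263--270.
\bibitem{Grosswald} E. Grosswald, \emph{On Burgess' bound for primitive roots modulo primes and an application to $\Gamma(p)$}, Amer. J. Math. \textbf{103} (1981), 1171--1183.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{MS} K. J. McGown and J. P. Sorenson, \emph{Computation of the least primitive root}, Math. Comp. \textbf{94} (2025), 909--917.
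\bibitem{MTT} K. McGown, E. Trevi\~no and T. Trudgian, \emph{Resolving Grosswald's conjecture on GRH}, Funct. Approx. Comment. Math. \textbf{55} (2016), 215--225.
\bibitem{MT} K. J. McGown and T. Trudgian, \emph{Explicit upper bounds on the least primitive root}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1049--1061.
\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), \texttt{github.com/openai/math}.
\bibitem{Shoup} V. Shoup, \emph{Searching for primitive roots in finite fields}, Math. Comp. \textbf{58} (1992), 369--380.
\end{thebibliography}

\end{document}
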